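\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{koro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\ver}{\operatorname{vert}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\heading}[1]{\refstepcounter{section}\vspace{0.9cm}%
\centerline{\large\bf \thesection. #1}\nopagebreak\vspace{0.5cm}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Abstract Steiner Points in Higher Dimensions}
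\end{center}

\begin{quote}
\footnotesize{\noindent {\bf Abstract.} In 1971 Berg described all Minkowski additive and similarity equivariant maps from convex polytopes in $\R^n$ to $\R^n$ for $n\leq 3$. It is shown that his description fails in every dimension $n\geq 4$, and that it becomes true in all dimensions when his scalar weights are replaced by matrices. In dimensions four and five all solutions missing from Berg's list are determined in terms of Dehn functionals. No regularity assumptions are made.}
\end{quote}

\heading{Introduction and statement of main results}

Let $V=\R^n$ and let $\cP^n$ be the set of non-empty convex polytopes in $V$. A map $s:\cP^n\to V$ is called an {\it abstract Steiner point} if
\[s(P+Q)=s(P)+s(Q) \qquad\mbox{and}\qquad s(gP)=g\,s(P)\]
for all $P,Q\in\cP^n$ and all proper and improper similarities $g$ of $V$. The classical Steiner point is
\[s_0(P)=\sum_{v\in\ver P}\gamma_n(N(P,v))\,v,\]
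where $N(P,v)$ is the normal cone of $P$ at the vertex $v$ and $\gamma_n$ is the solid angle, normalized by $\gamma_n(V)=1$.

Gr\"unbaum \cite{Gr} asked whether these two properties characterize the Steiner point. For continuous maps on convex bodies this was proved by Shephard \cite{Sh} in the plane and by Schneider \cite{Sch71} in general. Recently, Knoerr \cite{Kn} showed that on polytopes measurability is sufficient. Without a regularity assumption the answer is negative, as was found by Sallee \cite{Sal} and Berg \cite{Be}.

Berg's examples arise from valuations on the set $\cC^n$ of polyhedral convex cones in $V$. If $\varphi:\cC^n\to\R$ is a simple $\OO(n)$ invariant valuation with $\varphi(V)=1$, then
\begin{equation}\label{berg}
s_\varphi(P)=\sum_{v\in\ver P}\varphi(N(P,v))\,v
\end{equation}
is an abstract Steiner point. We say that it is of {\it Berg type}. Berg \cite{Be} proved that for $n\leq 3$ there are no others (see also the survey \cite{MS}). To our knowledge, the problem of whether this remains true for $n\geq4$, and of describing the abstract Steiner points in these dimensions, has been open since then.

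Our first result is that Berg's theorem does not extend to any higher dimension. Let $f:\R\to\R$ be additive with $f(\pi)=0$. The associated {\it Dehn functional} of a three dimensional polytope $Q$ is
\[D_f(Q)=\sum_e \ell(e)f(\theta(e)),\]
where $\ell(e)$ is the length of the edge $e$ and $\theta(e)$ is the dihedral angle of $Q$ at $e$. We put $D_f(Q)=0$ if $\dim Q<3$. For $P\in\cP^n$ define
\begin{equation}\label{psi}
\psi_f(P)=2\pi\sum_{\dim F=3}D_f(F)\int_{N(P,F)}u\,e^{-\pi|u|^2}\,du.
\end{equation}
The sum extends over the three dimensional faces of $P$ and the integrals are $(n-3)$-dimensional. For a four dimensional polytope in $\R^4$ this is simply $\sum_F D_f(F)u_F$, where $u_F$ is the outer unit normal of the facet $F$.

\begin{satz}\label{thm1}
Let $n\geq4$. Each of the maps $s_0+\psi_f$ is an abstract Steiner point. For suitable $f$ it is not of the form (\ref{berg}) with any function $\varphi:\cC^n\to\R$. Moreover, the points of Berg type have codimension $2^{2^{\aleph_0}}$ in the affine space of all abstract Steiner points.
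\end{satz}

It is nevertheless true that every abstract Steiner point is a sum of contributions from the vertices. The weights have to be linear maps.

\begin{satz}\label{thm2}
Let $n\geq1$. A map $s:\cP^n\to V$ is an abstract Steiner point if and only if
\[s(P)=\sum_{v\in\ver P}\Phi(N(P,v))\,v,\qquad P\in\cP^n,\]
where $\Phi:\cC^n\to\mathrm{End}(V)$ is a simple valuation such that $\Phi(V)=\mathrm{id}$ and $\Phi(\vartheta C)=\vartheta\,\Phi(C)\,\vartheta^{-1}$ for all $\vartheta\in\OO(n)$ and $C\in\cC^n$.
\end{satz}

The essential point is the equivariance of $\Phi$. Since $s$ need not be measurable, it cannot be achieved by averaging over $\OO(n)$, which is the method of \cite{Kn}. We use instead a decomposition of support functions by means of metric projections onto cones. It applies to maps with values in an arbitrary representation and to valuations of higher degree (see Section \ref{sproof}).

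In the first two dimensions not covered by Berg's theorem, we show that the maps $\psi_f$ account for its failure completely.

\begin{satz}\label{thm3}
Let $n=4$ or $n=5$. A map $s:\cP^n\to V$ is an abstract Steiner point if and only if
\[s=s_\varphi+\psi_f,\]
where $s_\varphi$ is of Berg type and $f:\R\to\R$ is additive with $f(\pi)=0$.
\end{satz}

The proof of Theorem \ref{thm3} is based on the homological approach to scissors congruence of Dupont \cite{Du82} and Dupont and Sah \cite{DS}. We resolve the relevant $\OO(4)$ module by induced modules and reduce the computation to known results on the discrete group $\SO(3)$ (see Sections \ref{shom} and \ref{sflag}).

Like Berg's formula, Theorems \ref{thm2} and \ref{thm3} use valuations on cones as parameters, and the parameters are not asserted to be unique. For $n\geq6$ we do not obtain a reduction of Theorem \ref{thm2} to scalar parameters.

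\heading{Valuations on polytopes and cones}

This section contains the facts on Minkowski linear maps and valuations which are used later. General references are \cite{Sch14} and \cite{Sch22}.

Let $\Gamma$ be a real vector space. A map $\mu:\cP^n\to\Gamma$ is {\it Minkowski linear} if $\mu(P+Q)=\mu(P)+\mu(Q)$ and $\mu(\lambda P)=\lambda\mu(P)$ for $\lambda>0$. Such a map is a valuation, because $(P\cup Q)+(P\cap Q)=P+Q$ when $P\cup Q$ is convex. The abstract Steiner points are precisely the $\OO(n)$ equivariant Minkowski linear maps $s:\cP^n\to V$ with $s(\{x\})=x$ for all $x\in V$.

We write $h_P(u)=\max\{x\cdot u:x\in P\}$ for the support function of $P$ and $F(P,u)$ for the face on which the maximum is attained. The differences of support functions of polytopes form the space $\mathrm{PL}(V)$ of continuous, positively homogeneous, piecewise linear functions. A Minkowski linear map $\mu$ induces a unique linear map $\tilde\mu:\mathrm{PL}(V)\to\Gamma$ with $\tilde\mu(h_P)=\mu(P)$.

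The cones in $\cC^n$ are closed, have their apex at the origin, and may contain lines. A map $\Phi$ from $\cC^n$ to an abelian group is a {\it valuation} if
\[\sum_j a_j\one_{C_j}=0\qquad\mbox{implies}\qquad\sum_j a_j\Phi(C_j)=0\]
for integers $a_j$. By the extension theorems of Volland and Groemer, this is equivalent to the usual definition (cf.\ \cite[Chapter 1]{Sch22}). If the values lie in a real vector space, real coefficients may be admitted. We put $\Phi(\emptyset)=0$. A valuation is {\it simple} if it vanishes on cones of dimension less than $n$. Equivalently, it respects all relations between indicator functions which hold almost everywhere.

\begin{lem}\label{easy}
If $\Phi:\cC^n\to\mathrm{Hom}(V,\Gamma)$ is a simple valuation, then
\[s_\Phi(P)=\sum_{v\in\ver P}\Phi(N(P,v))\,v\]
is Minkowski linear and $s_\Phi(\{x\})=\Phi(V)x$.
\end{lem}

\noindent{\it Proof}\,: The rule $\one_Cv\mapsto\Phi(C)v$ defines a linear map on the span of the $V$-valued functions $\one_Cv$, taken modulo equality almost everywhere. Its value at $\nabla h_P=\sum_v\one_{N(P,v)}v$ is $s_\Phi(P)$. \hfill$\blacksquare$

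\vspace{0.3cm}

For $C\in\cC^n$ and $y\in V$, the local cone $T_yC$ is defined by
\begin{equation}\label{local}
\one_{T_yC}(z)=\lim_{t\downarrow0}\one_C(y+tz).
\end{equation}
It is empty if $y\notin C$. Clearly, $\one_{T_yC}$ depends linearly on $\one_C$. We denote by $\gamma(F)=\int_Fe^{-\pi|y|^2}dy$ the solid angle of a cone $F$ in its linear hull. The next lemma is the usual construction of spherical Dehn invariants (cf.\ \cite{Sah79}).

\begin{lem}\label{extend}
Let $1\leq k\leq n$ and let $\varphi:\cC^k\to\R$ be a simple $\OO(k)$ invariant valuation which vanishes on cones containing a line. There is a simple $\OO(n)$ invariant valuation $\varphi^{(n)}:\cC^n\to\R$ such that $\varphi^{(n)}(V)=0$ and $s_{\varphi^{(n)}}(P)=s_\varphi(P)$ for all polytopes $P\subset\R^k$.
\end{lem}

\noindent{\it Proof}\,: By invariance, $\varphi$ is defined on cones in any Euclidean space of dimension $k$. Summing over faces of $C$, put
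\[\varphi^{(n)}(C)=\sum_{\dim F=n-k}\gamma(F)\,\varphi\big((C+\lin F)\cap F^\perp\big).\]
Let $E$ be a subspace of dimension $n-k$. For almost every $y\in E$, either $T_yC$ is empty or its lineality space contains $E$. In the latter case, $T_yC\cap E^\perp$ contains a line unless $y$ lies in the relative interior of a face spanning $E$. Therefore
\[\varphi^{(n)}(C)=\sum_{\dim E=n-k}\int_E\varphi(T_yC\cap E^\perp)\,e^{-\pi|y|^2}\,dy,\]
and each term is a valuation by (\ref{local}). The first formula shows that $\varphi^{(n)}$ is simple and invariant and that $\varphi^{(n)}(C\times\R^{n-k})=\varphi(C)$ for $C\in\cC^k$. This implies the remaining assertions. \hfill$\blacksquare$

\vspace{0.3cm}

Each $D_f$ is a simple, isometry invariant valuation on $\cP^3$. It is homogeneous of degree one, and hence Minkowski linear by McMullen's polynomiality theorem \cite{McM}. We need Sydler's theorem in the following form.

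\begin{theorem}\label{sydler} {\rm(\cite{Sy,Je})}
Every simple, isometry invariant valuation $D:\cP^3\to\R$ with $D(\lambda Q)=\lambda D(Q)$ for all $\lambda>0$ is a Dehn functional $D_f$.
\end{theorem}

Indeed, $D$ vanishes on boxes, and two polyhedra with the same Dehn invariant in $\R\otimes_\Q(\R/\pi\Q)$ become scissors congruent after boxes are adjoined. Since real coefficients can be absorbed into dilations, $D$ is an $\R$-linear function of the Dehn invariant. An extension of this function to $\R\otimes_\Q(\R/\pi\Q)$ yields $f$.

\heading{Homology of $\SO(3)$ and $\OO(4)$}\label{shom}

All groups are regarded as discrete. In this and the next section, all modules are real vector spaces and tensor products are taken over $\R$. For a bounded complex $K$ of $G$ modules, $H_d(G,K)$ denotes the homology of $G$ with coefficients in $K$. In addition to long exact sequences, Shapiro's lemma and the K\"unneth formula, we use the following standard facts (see \cite{Bro}):
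\begin{itemize}
\item If a central element of $G$ acts on $K$ as $-\mathrm{id}$, then $H_*(G,K)=0$.
\item If $G'\to G$ has finite kernel and its image has finite index, then $H_*(G',K)\to H_*(G,K)$ is onto. It is bijective if $G'\to G$ is onto.
\end{itemize}

\begin{theorem}\label{so3}
Let $L\subset\R^3$ be the axis of the subgroup $\SO(2)\subset\SO(3)$.
\begin{enumerate}
\item[(a)] $H_0(\SO(3),\R^3)=H_2(\SO(3),\R^3)=0$.
\item[(b)] The map $H_1(\SO(2),L)\to H_1(\SO(3),\R^3)$ is onto.
\item[(c)] The map $H_2(\SO(2),\R)\to H_2(\SO(3),\R)$ is onto.
\end{enumerate}
\end{theorem}

For (a) and (b) see \cite{DS} and \cite[Chapters 5 and 6]{Du01}; the vanishing of $H_2$ is equivalent to Sydler's theorem. Statement (c) goes back to Mather. It is also a case of Sah's stability theorem \cite{Sah86}, by which $H_d(\OO(m))\to H_d(\OO(m+1))$ is onto for $d\leq m$.

We write $\det W$ for the top exterior power of a Euclidean space $W$. The traceless tensors in $W\otimes W$ decompose as $\Lambda^2W\oplus\Sym_0^2W$. Let $e_1,\ldots,e_4$ be the standard basis of $\R^4$, let $\SO(3)\subset\SO(4)$ be the stabilizer of $e_4$, and let $T=\SO(2)\times\SO(2)$ be the standard torus.

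\begin{lem}\label{o4}
Let $V=\R^4$. Then $H_3(\OO(4),\Sym_0^2V\otimes\det V)=0$, and $H_3(\OO(4),\Lambda^2V\otimes\det V)$ is spanned by the images of
\[H_3(\SO(3),\Lambda^2V),\qquad H_3(T,\R\,e_1\wedge e_2),\qquad H_3(T,\R\,e_3\wedge e_4).\]
\end{lem}

\noindent{\it Proof}\,: Identify $e_1,\ldots,e_4$ with the quaternions $\mathbf{i},\mathbf{j},\mathbf{k},1$, and let $S$ be the group of unit quaternions. The action $x\mapsto px\bar q$ defines a double covering $S\times S\to\SO(4)$, so it suffices to prove the assertions for $S\times S$. The diagonal covers $\SO(3)$, and $S^1\times S^1$ covers $T$, where $S^1=\{e^{t\mathbf{k}}:t\in\R\}$. We have
\[\Lambda^2V=\Lambda^+\oplus\Lambda^-,\qquad \Sym_0^2V\cong\Lambda^+\otimes\Lambda^-,\]
where $\Lambda^+$ and $\Lambda^-$ are the three dimensional representations of the first and the second factor. Every term in the K\"unneth decomposition of $H_3(S\times S,\Lambda^+\otimes\Lambda^-)$ has a factor $H_0(S,\R^3)$ or $H_2(S,\R^3)$. Thus the first assertion follows from Theorem \ref{so3} (a).

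In the same way,
\[H_3(S\times S,\Lambda^+)=H_3(S,\R^3)\oplus\big(H_1(S,\R^3)\otimes H_2(S,\R)\big).\]
The projection onto the first summand is induced by the first projection $S\times S\to S$. Hence it is onto when restricted to the classes coming from the diagonal. By Theorem \ref{so3} (b) and (c), the second summand comes from $S^1\times S^1$, with coefficients in the fixed line of $\Lambda^+$. This line lies in the span of $e_1\wedge e_2$ and $e_3\wedge e_4$. The argument for $\Lambda^-$ is the same. \hfill$\blacksquare$

\heading{The flag complex}\label{sflag}

We now recall the resolution which describes simple Minkowski linear maps. We then compute some homology groups of its traceless part.

Let $W$ be a Euclidean space of dimension $m\geq1$. Suppose that vector spaces $M(U)$ are assigned to the non-zero subspaces $U\subseteq W$, such that $M(U)\subseteq M(U')$ if $U\subseteq U'$. The {\it flag complex} $K(W,M)$ is given by
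\[K_p(W,M)=\bigoplus_{0\neq U_0\subsetneq\cdots\subsetneq U_p=W}M(U_0)\otimes\det W,\qquad 0\leq p\leq m-1,\]
with differential $\sum_{j=0}^{p-1}(-1)^jd_j$, where $d_j$ deletes $U_j$. We use the constant coefficients $\R$ as well as
\[I(U)=U,\qquad E_W(U)=\ker(\mathrm{tr}:U\otimes W\to\R).\]
They are related by the exact sequence of complexes of $\OO(W)$ modules
\begin{equation}\label{ses}
0\to K(W,E_W)\to K(W,I)\otimes W\stackrel{\mathrm{tr}}{\longrightarrow}K(W,\R)\to0.
\end{equation}
Let $Z(W)$ and $Y(W)$ be the spaces of cycles of top degree $m-1$ in $K(W,I)$ and $K(W,\R)$, respectively.

Let $P\subset W$ be a polytope of dimension $m$. For a complete flag of faces $\{v\}=F_0\subset F_1\subset\cdots\subset F_m=P$, let $L_j$ be the direction space of $F_j$ and let $u_j$ be the inner unit normal of $F_{j-1}$ in $F_j$. Summing over all such flags, put
\begin{equation}\label{chain}
[P]=\sum\,(L_1\subset\cdots\subset L_m)\otimes v\otimes(u_1\wedge\cdots\wedge u_m).
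\end{equation}
Two flags which differ only in the vertex together contribute an edge vector. Thus $[P]\in K_{m-1}(W,I)$. Its coefficients are the Hadwiger invariants of $P$ of weight one. We put $[P]=0$ if $\dim P<m$. Note that
\begin{equation}\label{signs}
[\vartheta P]=\vartheta[P],\qquad [\lambda P]=\lambda[P],\qquad [-P]=(-1)^{m+1}[P]
\end{equation}
for $\vartheta\in\OO(W)$ and $\lambda>0$.

The following theorem combines Lusztig's exact sequence \cite{Lu} with the weight one part of the theory of translational scissors congruence, due to Jessen and Thorup \cite{JT}, Sah \cite{Sah79} and Dupont \cite{Du82}. See \cite[Chapters 3 and 4]{Du01}.

\begin{theorem}\label{lusztig}
\begin{enumerate}
\item[(a)] The complex $K(W,I)$ is exact in degrees less than $m-1$.
\item[(b)] The map $P\mapsto[P]$ is a simple translation invariant valuation, and its values generate the group $Z(W)$.
\item[(c)] If $\mu$ is a simple translation invariant valuation on the polytopes in $W$, with values in a real vector space and homogeneous of degree one, then $\mu(P)=\hat\mu([P])$ for an additive map $\hat\mu$ on $Z(W)$.
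\end{enumerate}
\end{theorem}

If $\mu$ is Minkowski linear, then $\hat\mu$ is $\R$-linear by (\ref{signs}).

There is a similar chain for a polyhedral cone $C\subseteq W$. Summing over all flags of faces $\{0\}=G_0\subset\cdots\subset G_m=C$ with $\dim G_j=j$, put
\[\langle C\rangle=\sum\,(G_{m-1}^\perp\subset\cdots\subset G_0^\perp)\otimes(u_1\wedge\cdots\wedge u_m),\]
where $u_j$ is the outer unit normal of $G_{m-j}$ in $G_{m-j+1}$.

\begin{lem}\label{cones}
The map $C\mapsto\langle C\rangle$ is a simple $\OO(W)$ equivariant valuation with values in $Y(W)$. It vanishes on cones containing a line, and
\begin{equation}\label{trace}
\mathrm{tr}([P]\otimes w)=\sum_{v\in\ver P}(v\cdot w)\,\langle N(P,v)\rangle.
\end{equation}
\end{lem}

\noindent{\it Proof}\,: Flags which differ in exactly one face have opposite orientations, so $\langle C\rangle$ is a cycle. There are no flags if $C$ contains a line or $\dim C<m$. The coefficient of $\langle C\rangle$ at a chain $L_1\subset\cdots\subset L_m$ is obtained by taking the jump of $\one_C$ across $L_1^\perp$, then the jump of the resulting function on $L_1^\perp$ across $L_2^\perp$, and so on. It is therefore linear in $\one_C$. Finally, $G_{m-j}=N(P,F_j)$ defines a bijection between the flags of $P$ starting at $v$ and the flags of $N(P,v)$. It preserves the vectors $u_j$, which proves (\ref{trace}). \hfill$\blacksquare$

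\begin{lem}\label{dim2}
If $\dim W=2$, then $H_d(\OO(W),K(W,E_W))=0$ for $d=0,1$.
\end{lem}

\noindent{\it Proof}\,: The module $K_1=\bigoplus_L L\otimes L^\perp\otimes\det W$ is induced from the trivial representation of the finite group $\OO(1)\times\OO(1)$. Its homology is $\R$, in degree zero. The module $K_0$ is the sum of the trivial module $\Lambda^2W\otimes\det W$ and of $\Sym_0^2W\otimes\det W$. The latter has no homology, since the rotation by $\pi/2$ is central in $\SO(2)$ and acts as $-\mathrm{id}$. Moreover, $H_1(\OO(2),\R)=0$, because $\OO(2)$ is generated by reflections. As $e_1\otimes e_2$ has a non-zero skew-symmetric part, the differential induces an isomorphism $H_0(\OO(2),K_1)\to H_0(\OO(2),K_0)$. The claim follows from the long exact sequence. \hfill$\blacksquare$

\vspace{0.3cm}

Now let $V=\R^4$, $G=\OO(4)$ and $K=K(V,E_V)$. For $0\leq k\leq3$, let $K^{(k)}$ be the subcomplex spanned by $K_0$ and the summands with $\dim U_{p-1}\leq k$. Thus $K^{(0)}=K_0$ and $K^{(3)}=K$.

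\begin{prop}\label{dim4}
The map $H_3(G,K)\to H_3(G,K/K^{(2)})$ is injective, and
\[H_3(G,K/K^{(2)})\cong H_0(\OO(3),Z(\R^3)).\]
\end{prop}

\noindent{\it Proof}\,: Let $W\subset V$ have dimension $k\in\{1,2,3\}$. For $U\subseteq W$ we have $E_V(U)=E_W(U)\oplus(U\otimes W^\perp)$. Hence, up to a shift of the degree by one, $K^{(k)}/K^{(k-1)}$ is induced from the complex of $\OO(W)\times\OO(W^\perp)$ modules
\begin{equation}\label{graded}
\big(K(W,E_W)\otimes\det W^\perp\big)\oplus\big(K(W,I)\otimes W^\perp\otimes\det W^\perp\big).
\end{equation}
By Shapiro's lemma, $H_3(G,K^{(k)}/K^{(k-1)})$ is the second homology of $\OO(W)\times\OO(W^\perp)$ with coefficients in (\ref{graded}).

If $k=1$, the first summand is zero and the second one contributes $H_2(\SO(3),\R^3)=0$.

If $k=2$, the central element $(\mathrm{id}_W,-\mathrm{id}_{W^\perp})$ acts as $-\mathrm{id}$ on the second summand. The first one contributes nothing by the K\"unneth formula, Lemma \ref{dim2} and the fact that $H_0(\OO(2),\det\R^2)=0$.

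If $k=3$, the element $(\mathrm{id}_W,-\mathrm{id}_{W^\perp})$ acts as $-\mathrm{id}$ on the first summand. The inner product identifies $W^\perp\otimes\det W^\perp$ with $\R$. By Theorem \ref{lusztig} (a), the second summand contributes $H_0(\OO(3),Z(\R^3))$. This proves the second assertion.

The cases $k=1,2$ show that $H_3(G,K_0)\to H_3(G,K^{(2)})$ is onto. It remains to prove that the map
\begin{equation}\label{edge}
H_3(G,K_0)\to H_3(G,K)
\end{equation}
is zero. If a subgroup $G'\subseteq\SO(4)$ preserves a proper non-zero subspace $U$, then the chain $U\subset V$ provides a $G'$ equivariant null homotopy of the inclusion $E_V(U)\otimes\det V\subset K_0\subset K$. Thus all classes coming from $H_3(G',E_V(U))$ lie in the kernel of (\ref{edge}).

Since $K_0=(\Lambda^2V\oplus\Sym^2_0V)\otimes\det V$, it suffices to consider the three kinds of classes in Lemma \ref{o4}. For those coming from $T$, take $U=\lin\{e_1,e_2\}$ or $U=\lin\{e_3,e_4\}$. For those coming from $\SO(3)$, take $U=e_4^\perp$. Skew-symmetrization maps the submodule $\Lambda^2U\oplus(U\otimes e_4)$ of $E_V(U)$ isomorphically onto $\Lambda^2V$. Its inverse differs from the inclusion of $\Lambda^2V$ by a map into $\Sym_0^2V$. By the first assertion of Lemma \ref{o4}, the two maps have the same effect on $H_3$. Hence (\ref{edge}) is zero. \hfill$\blacksquare$

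\heading{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sproof}

The proofs in this section do not use Sections \ref{shom} and \ref{sflag}. For Theorem \ref{thm1} we exploit the following property of the maps (\ref{berg}): the barycentric coordinate of $s_\varphi(\Delta)$ at a vertex of a simplex $\Delta$ does not change when the opposite facet is moved.

\vspace{0.3cm}

\noindent{\it Proof of Theorem \ref{thm1}}\,: Let $E$ be a three dimensional subspace. For almost every $u\in E^\perp$, the face $F(P,u)$ lies in a translate of $E$. Therefore
\[\psi_f(P)=2\pi\sum_{\dim E=3}\int_{E^\perp}D_f(F(P,u))\,u\,e^{-\pi|u|^2}\,du.\]
Since $F(P+Q,u)=F(P,u)+F(Q,u)$ and $D_f$ is Minkowski linear in $E$, the map $\psi_f$ is Minkowski linear. It is $\OO(n)$ equivariant and vanishes on points. Hence $s_0+\psi_f$ is an abstract Steiner point. By (\ref{psi}), the value of $\psi_f$ at a polytope in $\R^4\subseteq\R^n$ does not depend on $n$.

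For a unit vector $c\in\R^4$ with positive coordinates, let
\[\Delta_c=\{x\in\R^4:x_1,\ldots,x_4\geq0,\ c\cdot x\leq1\}.\]
The cone $N=N(\Delta_c,0)$ does not depend on $c$. Suppose that an abstract Steiner point $s$ has the form (\ref{berg}) for some function $\varphi$. By translation equivariance the weights add up to one, and so
\begin{equation}\label{test}
c\cdot s(\Delta_c)=1-\varphi(N)\quad\mbox{is independent of }c.
\end{equation}
In particular, this holds for $s_0$.

We compute the corresponding quantity for $\psi_f$. Let $F_0$ be the facet of $\Delta_c$ opposite to the origin and let $F_k$ be the facet in $\{x_k=0\}$. Their outer unit normals are $c$ and $-e_k$, whence
\[c\cdot\psi_f(\Delta_c)=D_f(F_0)-\sum_{k=1}^4c_kD_f(F_k).\]
The dihedral angles of $F_k$ at the edges through the origin are right angles and contribute nothing. Let $\{p,q,k,l\}=\{1,2,3,4\}$ and $r_{pq}=(c_p^2+c_q^2)^{1/2}$. The edge joining $e_p/c_p$ and $e_q/c_q$ has length $r_{pq}/(c_pc_q)$. The dihedral angles of $F_0$ and $F_k$ at this edge have the cosines
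\[\frac{c_kc_l}{\sqrt{(1-c_k^2)(1-c_l^2)}}\qquad\mbox{and}\qquad\frac{c_l}{\sqrt{1-c_k^2}}.\]
They are therefore the arguments of $c_kc_l+ir_{pq}$ and $c_l+ir_{pq}$. Writing $f^*(z)=f(\arg z)$ for $z\in\mathbb{C}\setminus\{0\}$, we obtain
\begin{equation}\label{value}
c\cdot\psi_f(\Delta_c)=\sum_{p<q}\frac{r_{pq}}{c_pc_q}\Big(f^*(c_kc_l+ir_{pq})-c_kf^*(c_l+ir_{pq})-c_lf^*(c_k+ir_{pq})\Big).
\end{equation}

Choose a set $\mathcal{T}\subset(0,1)$ of cardinality $2^{\aleph_0}$ which is algebraically independent over $\Q$, and let $\mathbb{K}=\Q(\mathcal{T})$. For $t\in\mathcal{T}$ put
\[x_t=\frac{1-t^2}{1+t^2},\qquad y_t=\frac{2t}{1+t^2},\qquad c(t)=\frac1{\sqrt2}\,(x_t,x_t,y_t,y_t).\]
Up to positive factors, the complex numbers in (\ref{value}) are then
\[x_t+i,\qquad y_t+i,\qquad -(x_t-i)^2,\qquad -(y_t-i)^2,\]
together with $y_t+\sqrt{-2}\,x_t$, $x_t+\sqrt{-2}\,y_t$ and $x_ty_t+\sqrt{-2}$. Let $A\subset\R$ be the $\Q$-span of all arguments of non-zero elements of $\mathbb{K}(\sqrt{-2})$. It contains $\pi$. If $f$ vanishes on $A$, then (\ref{value}) reduces to
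\begin{equation}\label{family}
c(t)\cdot\psi_f(\Delta_{c(t)})=-\frac8{x_t}f^*(x_t+i)-\frac8{y_t}f^*(y_t+i).
\end{equation}
Here the pairs $\{1,2\}$ and $\{3,4\}$ together contribute one half of the right hand side, and the four remaining pairs contribute the other half.

We claim that the numbers $\arg(x_t+i)$ and $\arg(y_t+i)$, $t\in\mathcal{T}$, are linearly independent over $\Q$ modulo $A$. After multiplication by a positive integer, a relation with coefficients $a_t,b_t$ yields
\[R=\prod_t\Big(\frac{x_t+i}{x_t-i}\Big)^{a_t}\Big(\frac{y_t+i}{y_t-i}\Big)^{b_t}\in\mathbb{K}(i)\cap\mathbb{K}(\sqrt{-2})=\mathbb{K},\]
where we used that $\sqrt2\notin\mathbb{K}$. Since $R$ is real and $|R|=1$, we have $R=\pm1$. This is an identity of rational functions in the independent variables $t$. At $t=e^{i\pi/4}$ we have $x_t=-i$ and $y_t=\sqrt2$, so $a_t=0$. It follows that also $b_t=0$, which proves the claim.

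Consequently, $f$ can be chosen such that (\ref{family}) is any prescribed real function of $t\in\mathcal{T}$. If this function is not constant, then $s_0+\psi_f$ violates (\ref{test}). Moreover, $s\mapsto(c(t)\cdot s(\Delta_{c(t)}))_{t\in\mathcal{T}}$ is an affine map from the space of abstract Steiner points onto $\R^{\mathcal{T}}$, and it sends the points of Berg type to constant functions. Their codimension is therefore at least $\dim\R^{\mathcal{T}}=2^{2^{\aleph_0}}$. This is also the number of all maps $\cP^n\to V$. \hfill$\blacksquare$

\vspace{0.3cm}

We turn to Theorem \ref{thm2}. For $C\in\cC^n$, let $\pi_C:V\to C$ be the nearest point map. It is continuous, and for each face $F$ of $C$ it coincides on $F+N(C,F)$ with the orthogonal projection onto $\lin F$. In particular, its coordinates belong to $\mathrm{PL}(V)$. The following property is familiar from the theory of support measures (cf.\ \cite[Section 4.1]{Sch14}). We include a short proof.

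\begin{lem}\label{proj}
For every function $g:V\to\R$, the map $C\mapsto g\circ\pi_C$ is a valuation on $\cC^n$.
\end{lem}

\noindent{\it Proof}\,: Fix $u,y\in V$. We have $\pi_C(u)=y$ if and only if $y\in C$ and $(u-y)\cdot z\leq0$ for all $z\in T_yC$. The indicator of this event is thus
\[\one_C(y)-\chi\big(T_yC\cap\{z:(u-y)\cdot z=1\}\big),\]
where the Euler characteristic $\chi$ is the linear functional with value one on the indicator function of every non-empty closed convex polyhedron. By (\ref{local}), this expression is linear in $\one_C$. Now multiply by $g(y)$ and sum over $y$. \hfill$\blacksquare$

\vspace{0.3cm}

This valuation is not simple. To correct this, let $\delta_C(y)$ be the Lebesgue density of $C$ at $y\in V$. The function $\delta_C$ vanishes outside $C$ and is constant on the relative interior of each face. By M\"obius inversion, there are unique real numbers $a(F,C)$, indexed by the faces of $C$, with $\delta_C=\sum_Fa(F,C)\one_F$. Define
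\[A_Cg=\sum_Fa(F,C)\,g\circ\pi_F.\]
In what follows, $v\in V$ is identified with the linear function $u\mapsto v\cdot u$, and $\Sym^rV$ with the homogeneous polynomials of degree $r$.

\begin{prop}\label{decomp}
For every $g:V\to\R$, the map $C\mapsto A_Cg$ is a simple valuation, and $A_{\vartheta C}(g\circ\vartheta^{-1})=(A_Cg)\circ\vartheta^{-1}$ for $\vartheta\in\OO(n)$. If $P\in\cP^n$ and $r\geq1$, then
\begin{equation}\label{key}
h_P^r=\sum_{v\in\ver P}A_{N(P,v)}(v^r).
\end{equation}
\end{prop}

\noindent{\it Proof}\,: If $\sum a_j\one_{C_j}=0$ almost everywhere, then $\sum a_j\delta_{C_j}=0$ everywhere. Lemma \ref{proj} then gives $\sum a_jA_{C_j}g=0$. The equivariance is clear. Since $\sum_v\one_{N(P,v)}=\one_V$ almost everywhere, it follows that
\[g=A_Vg=\sum_{v\in\ver P}A_{N(P,v)}g.\]
But $A_Cg$ depends only on the restriction of $g$ to $C$, and $h_P=v$ on $N(P,v)$. This proves (\ref{key}). \hfill$\blacksquare$

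\vspace{0.3cm}

In view of Lemma \ref{easy}, Theorem \ref{thm2} is the case $G=\OO(n)$, $\Gamma=V$ of the next result.

\begin{theorem}\label{general}
Let $G$ be any subgroup of $\OO(n)$, acting linearly on a real vector space $\Gamma$. A map $\mu:\cP^n\to\Gamma$ is Minkowski linear and $G$ equivariant if and only if $\mu=s_\Phi$ for a simple $G$ equivariant valuation $\Phi:\cC^n\to\mathrm{Hom}(V,\Gamma)$.
\end{theorem}

\noindent{\it Proof}\,: One implication follows from Lemma \ref{easy}. For the other one, note that $A_Cv\in\mathrm{PL}(V)$ and put $\Phi(C)v=\tilde\mu(A_Cv)$. By Proposition \ref{decomp}, $\Phi$ is a simple $G$ equivariant valuation. Applying $\tilde\mu$ to (\ref{key}) with $r=1$ gives $\mu=s_\Phi$. \hfill$\blacksquare$

\vspace{0.3cm}

Brion \cite{Bri} proved that $P\mapsto e^{h_P}$ induces an isomorphism from McMullen's polytope algebra onto the algebra of continuous piecewise polynomial functions on fans with integral value at the origin, modulo the ideal generated by the linear functions. Together with (\ref{key}), this gives a vertex formula for all equivariant translation invariant valuations.

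\begin{koro}
Let $G\subseteq\OO(n)$ act on an abelian group $\Gamma$. Every translation invariant and $G$ equivariant valuation $\mu:\cP^n\to\Gamma$ is of the form
\[\mu(P)=\mu(\{0\})+\sum_{r=1}^n\,\sum_{v\in\ver P}\Phi_r(N(P,v))(v^r),\]
where $\Phi_r$ is a simple $G$ equivariant valuation on $\cC^n$ with values in the additive maps $\Sym^rV\to\Gamma$.
\end{koro}

\noindent{\it Proof}\,: Brion's isomorphism commutes with $G$. Hence $\mu(P)=\mu(\{0\})+\sum_{r=1}^n\mu_r(h_P^r)$, where $\mu_r$ is an additive $G$ equivariant map on the continuous piecewise polynomials which are homogeneous of degree $r$. Put $\Phi_r(C)(q)=\mu_r(A_Cq)$ and use Proposition \ref{decomp}. \hfill$\blacksquare$

\heading{Proof of Theorem \ref{thm3}}

We first determine the maps which vanish on lower dimensional polytopes.

\begin{prop}\label{simple}
Let $\mu:\cP^m\to\R^m$ be Minkowski linear and $\OO(m)$ equivariant, and suppose that $\mu(P)=0$ whenever $\dim P<m$.
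\begin{enumerate}
\item[(a)] If $m$ is odd, then $\mu=0$.
\item[(b)] If $m=2$, then $\mu=s_\varphi$.
\item[(c)] If $m=4$, then $\mu=s_\varphi+\psi_f$ for an additive $f$ with $f(\pi)=0$.
\end{enumerate}
In (b) and (c), $\varphi:\cC^m\to\R$ is a simple $\OO(m)$ invariant valuation which vanishes on cones containing a line.
\end{prop}

\noindent{\it Proof}\,: Let $V=\R^m$ and $G=\OO(m)$. By Theorem \ref{lusztig}, $\mu(P)$ is a linear function of $[P]$. If $m$ is odd, then (\ref{signs}) gives $\mu(-P)=\mu(P)$, while equivariance gives $\mu(-P)=-\mu(P)$. This proves (a).

In general, $[P]\otimes w\mapsto\mu(P)\cdot w$ defines a linear functional on
\[X=H_0(G,Z(V)\otimes V)=H_{m-1}(G,K(V,I)\otimes V),\]
where the second equality holds by Theorem \ref{lusztig} (a). The trace induces a map $\tau:X\to H_0(G,Y(V))$. An element of its kernel also has image zero in $H_{m-1}(G,K(V,\R))$. By (\ref{ses}), it therefore comes from $H_{m-1}(G,K(V,E_V))$. Moreover, by Lemma \ref{cones}, every linear functional on $X$ which factors through $\tau$ has the form $[P]\otimes w\mapsto s_\varphi(P)\cdot w$, with $\varphi$ as in the statement.

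If $m=2$, then $\tau$ is injective by Lemma \ref{dim2}, and (b) follows.

Let $m=4$. Filter the complex $\tilde K=K(V,I)\otimes V$ in the same way as its subcomplex $K=K(V,E_V)$. Up to a shift by one, $\tilde K/\tilde K^{(2)}$ is induced from
\[K(W,I)\otimes(W\oplus W^\perp)\otimes\det W^\perp,\qquad\dim W=3.\]
The reflection in $W$ acts as $-\mathrm{id}$ on the summand belonging to $W$, and the other summand is the second one in (\ref{graded}). Thus the inclusion $K\subset\tilde K$ induces an isomorphism
\[H_3(G,K/K^{(2)})\cong H_3(G,\tilde K/\tilde K^{(2)})\cong H_0(\OO(3),Z(\R^3)).\]
Let $\rho:X\to H_0(\OO(3),Z(\R^3))$ be induced by $\tilde K\to\tilde K/\tilde K^{(2)}$. Grouping the flags in (\ref{chain}) according to their facet, we find
\[\rho([P]\otimes w)=-\sum_{F}(u_F\cdot w)\,[F],\]
where each facet $F$ is moved to $\R^3$ by an arbitrary isometry.

Suppose that $\tau(x)=0$ and $\rho(x)=0$. Then $x$ is the image of a class in $H_3(G,K)$ which vanishes in $H_3(G,K/K^{(2)})$. By Proposition \ref{dim4}, this class is zero. Hence $(\tau,\rho)$ is injective, and every linear functional on $X$ is the sum of one which factors through $\tau$ and one which factors through $\rho$. It follows that
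\[\mu(P)=s_\varphi(P)+\sum_FD(F)\,u_F\]
for all four dimensional $P$, where $D(Q)$ is an $\OO(3)$ invariant linear function of $[Q]$. By Theorems \ref{lusztig} (b) and \ref{sydler}, we have $D=D_f$ for some $f$. Since $s_\varphi$ and $\psi_f$ vanish on lower dimensional polytopes, this proves (c). \hfill$\blacksquare$

\vspace{0.3cm}

\noindent{\it Proof of Theorem \ref{thm3}}\,: The maps $s_\varphi+\psi_f$ are abstract Steiner points by Lemma \ref{easy} and Theorem \ref{thm1}.

Conversely, let $s$ be an abstract Steiner point. An $\OO(n)$ equivariant map sends polytopes in $\R^m\subseteq\R^n$ to points of $\R^m$, as is seen by reflection in this subspace. If it is translation invariant and vanishes on these polytopes, then it vanishes on all polytopes of dimension at most $m$. We may therefore apply Proposition \ref{simple} to successive restrictions.

The map $s-s_0$ vanishes on points, and hence on segments by part (a). By part (b), its restriction to $\R^2$ is of the form $s_{\varphi_2}$. With the notation of Lemma \ref{extend}, the map
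\[\mu=s-s_0-s_{\varphi_2^{(n)}}\]
vanishes on polytopes of dimension at most two. By (a), it also vanishes on those of dimension three. By part (c), its restriction to $\R^4$ is of the form $s_{\varphi_4}+\psi_f$. Thus $\mu-s_{\varphi_4^{(n)}}-\psi_f$ vanishes on polytopes of dimension at most four. If $n=5$, it also vanishes on those of dimension five, again by (a). We conclude that $s=s_\varphi+\psi_f$, where
\[\varphi=\gamma_n+\varphi_2^{(n)}+\varphi_4^{(n)}\]
is a simple $\OO(n)$ invariant valuation with $\varphi(V)=1$. \hfill$\blacksquare$

\end{document}
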